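\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\tp}{\mathsf{T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{$K$-theoretic boson-fermion correspondence\\
from a rank-one factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Motegi and Sakai that the
off-shell wavefunctions of the non-Hermitian phase model are
Grothendieck polynomials. When dual basis vectors are written as
monomials, the $L$-operator at a site with $m$ bosons takes the form
$P^mE$, up to a scalar, where $E$ is triangular and $P$ has rank one.
Consequently the $B$-operator sends each monomial to a product of
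linear forms. These forms are exactly what one obtains by subtracting
adjacent columns in the determinant defining the Grothendieck
polynomials. The proof needs only $2\times2$ matrices, a geometric sum
and elementary properties of determinants. As a by-product, the same
calculation gives the wavefunctions of the five-vertex model.
\end{abstract}

\section{Introduction}

Bethe vectors of integrable lattice models often have symmetric
polynomials as their components. For the phase model, a system of
strongly interacting bosons, these are the Schur polynomials
\cite{Bo,Ts}. The non-Hermitian phase model \cite{BN} deforms this
system by a parameter $\beta$. Motegi and Sakai
\cite[Theorem 5.3]{MS2} showed that its wavefunctions are the
Grothendieck polynomials, which represent Schubert classes in the
$K$-theory of Grassmannians \cite{LS,FK,IN}. They had found the same
polynomials in a fermionic five-vertex model \cite{MS1}, and called
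the coincidence a $K$-theoretic boson-fermion correspondence. It is
the basis of their formulae for the scalar products of the phase model.

The proof in \cite{MS2} goes through the fermionic model. It starts
from the five-vertex wavefunctions, computed in \cite{MS1} by a matrix
product method, and extracts from them an addition theorem, or
branching rule. The matrix elements of the $B$-operators are then
evaluated in both models and matched, by translating between admissible
particle configurations and interlacing Young diagrams. The shortest
later argument known to us is that of Gunna and Zinn-Justin
\cite[Theorem 1]{GZ}, for a closely related bosonic model. They count
the vertices of each type in a row and compare the result with a
branching rule quoted from \cite[Proposition 8.8]{Ye}. The link with
the determinant is thus left to \cite{Ye}, where the combinatorial
description of that determinant rests in turn on the set-valued
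tableau formula \cite{Bu}. Wavefunctions of more general vertex models
have also been determined with the help of the Yang-Baxter equation
\cite{Bor,WZ,Mo}.

In this paper, we go directly from the $L$-operator to the
determinant, without quoting any of these results. The key is to
compute the whole dual vector $\bra\mu|\mathcal{B}(v)$ rather than its
individual entries. Each particle of $\mu$ contributes a matrix of
rank one to the monodromy matrix, so this vector factorizes into
linear forms, one for each pair of consecutive particles. Each linear
form then acts on one column of the determinant. There are no
configurations to classify and no vertices to count, and we use
neither the five-vertex model, nor tableaux, nor the Yang-Baxter
equation.

Several ideas below have earlier sources. Subtracting adjacent columns
is the classical way to derive the branching rule for Schur
polynomials from Weyl's character formula \cite{We}. A column
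operation with the multiplier $z/(1+\beta z)$ is applied to
Jacobi-Trudi determinants of Grothendieck polynomials in \cite{MaSu}.
A row of the five-vertex model is cut into blocks between consecutive
particles in \cite[Proposition 3.4]{MS2}. Finally, reading a site with
$m$ bosons as $m$ fermions and one hole is the familiar map between
zero range and exclusion processes \cite{EH}. Our contribution is to
realize this map as a factorization of the $L$-operator, and the proof
that results from it. The theorems themselves are those of
\cite{MS2,MS1}.

The paper is arranged as follows. Section 2 contains the determinant
identity we need, and section 3 defines the phase model. The main
theorem is stated and proved in section 4. In section 5, which is not
needed for that proof, we treat the five-vertex model. We conclude in
section 6.

\section{Grothendieck polynomials and addition theorem}

Fix $\beta\in\mathbb{C}$. A Young diagram with $N$ parts is a sequence
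of integers $\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$. As in
\cite{MS2}, we work with the following definition.

\begin{definition}\cite{IN}
The Grothendieck polynomial of $\lambda$ is
\begin{align}
G_\lambda(z_1,\dots,z_N;\beta)
=\frac{\det_N\bigl(z_j^{\lambda_k}\,z_j^{N-k}(1+\beta z_j)^{k-1}\bigr)}
{\Delta_N},
\qquad \Delta_N=\prod_{1\le j<k\le N}(z_j-z_k),
\label{GR}
\end{align}
where $j$ labels the rows and $k$ the columns. For $N=0$ it equals $1$.
\end{definition}

The numerator is alternating, so $G_\lambda$ is a symmetric
polynomial. For a variable $z$ and integers $a\ge b\ge0$, put
\begin{align}
\ell_{a,b}(x)=z^{a-b}x^b+(1+\beta z)\sum_{l=b+1}^{a}z^{a-l}x^l .
\label{ell}
\end{align}
Since $(x-z)\sum_{l=b+1}^{a}z^{a-l}x^l=x^{a+1}-z^{a-b}x^{b+1}$, we have
\begin{align}
(x-z)\,\ell_{a,b}(x)=(1+\beta z)\,x^{a+1}-z^{a-b+1}(1+\beta x)\,x^b .
\label{geometric}
\end{align}
This gives the addition theorem in determinant form.

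\begin{lemma}\label{addition}
For a Young diagram $\mu$ with $N+1$ parts,
\begin{align}
G_\mu(z_1,\dots,z_N,z;\beta)=\frac{z^{\mu_{N+1}}}{\Delta_N}
\det\nolimits_N\bigl(\ell_{\mu_k,\mu_{k+1}}(z_j)\,
z_j^{N-k}(1+\beta z_j)^{k-1}\bigr).
\label{add}
\end{align}
\end{lemma}

\begin{proof}
The $k$th column in the numerator of $G_\mu$ lists the values of
$K_k(x)=x^{\mu_k+N+1-k}(1+\beta x)^{k-1}$ at $x=z_1,\dots,z_N,z$.
For $k=1,\dots,N$ in this order, replace $K_k$ by
\begin{align*}
K_k(x)-\frac{z^{\mu_k-\mu_{k+1}+1}}{1+\beta z}K_{k+1}(x)
=\frac{x-z}{1+\beta z}\,\ell_{\mu_k,\mu_{k+1}}(x)\,
x^{N-k}(1+\beta x)^{k-1},
\end{align*}
where the equality is \eqref{geometric}. The determinant is unchanged,
and its last row becomes $(0,\dots,0,z^{\mu_{N+1}}(1+\beta z)^N)$.
Expand along this row. The powers of $1+\beta z$ cancel, and the row
factors $z_j-z$ cancel against the denominator
$\Delta_N\prod_{j=1}^N(z_j-z)$ of $G_\mu$.
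\end{proof}

\section{Non-Hermitian phase model}

The model has $M\ge1$ sites $j=0,\dots,M-1$. Each carries a Fock space
with orthonormal basis $|0\ket,|1\ket,\dots$ and the operators
\begin{align*}
\phi=\sum_{n\ge0}|n\ket\bra n+1|,\qquad
\phi^\dagger=\sum_{n\ge0}|n+1\ket\bra n|,\qquad
\pi=|0\ket\bra0| .
\end{align*}
The $L$-operator and the monodromy matrix are \cite{BN,MS2}
\begin{align}
\mathcal{L}_j(v)=
\begin{pmatrix}v^{-1}-\beta v\pi_j&\phi_j^\dagger\\ \phi_j&v\end{pmatrix},
\qquad
\mathcal{T}(v)=\mathcal{L}_{M-1}(v)\cdots\mathcal{L}_0(v)=
\begin{pmatrix}\mathcal{A}(v)&\mathcal{B}(v)\\
\mathcal{C}(v)&\mathcal{D}(v)\end{pmatrix}.
\label{Lop}
\end{align}
With $|\Omega\ket$ the empty state, the $N$-particle state and its
dual are
\begin{align}
|\Psi_N\ket=\mathcal{B}(v_N)\cdots\mathcal{B}(v_1)|\Omega\ket,\qquad
\bra\Psi_N|=\bra\Omega|\mathcal{C}(v_1)\cdots\mathcal{C}(v_N).
\label{states}
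\end{align}
No Bethe equations are imposed: the $v_j$ are indeterminates, and our
scalars are rational functions of them.

For a Young diagram $\lambda$ with $N$ parts and $\lambda_1\le M-1$,
let $|\lambda\ket$ be the basis vector with particles at the sites
$\lambda_1,\dots,\lambda_N$. Every $N$-particle basis vector arises
exactly once in this way. Reflecting the lattice turns $\lambda$ into
the diagram $\lambda^\vee$ with $\lambda^\vee_k=M-1-\lambda_{N+1-k}$.

We write dual basis vectors as monomials in commuting variables
$t_0,\dots,t_{M-1}$:
\begin{align}
\bra m|\ \text{at site } j\ =\ t_j^m,\qquad\text{so that}\qquad
\bra\lambda|=t_{\lambda_1}\cdots t_{\lambda_N}.
\label{monomial}
\end{align}
The tensor product over distinct sites is then the ordinary product of
polynomials.

\section{Wavefunctions}

\begin{theorem}[{\cite[Theorem 5.3]{MS2}}]\label{main}
Let $w_j=v_j^{-1}-\beta v_j$ and $z_j=v_j/w_j$, so that
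$z_j^{-1}=v_j^{-2}-\beta$. For every $N\ge0$ and every Young diagram
$\lambda$ with $N$ parts, all at most $M-1$,
\begin{align}
\bra\lambda|\Psi_N\ket
&=\prod_{j=1}^Nw_j^{M-1}\;G_\lambda(z_1,\dots,z_N;\beta),
\label{wave}\\
\bra\Psi_N|\lambda\ket
&=\prod_{j=1}^Nw_j^{M-1}\;G_{\lambda^\vee}(z_1,\dots,z_N;\beta).
\label{dualwave}
\end{align}
\end{theorem}

The left hand sides are Laurent polynomials, so the $v_j$ may
afterwards be given any nonzero complex values, the poles of the right
hand sides at $w_j=0$ being removable. Since $G_\lambda$ is symmetric,
the theorem also shows that the order of the factors in \eqref{states}
is immaterial.

We deduce the theorem from the following lemma, proved below. Let
$\widehat\ell_{a,b}$ be the linear form obtained from \eqref{ell} by
replacing each $x^l$ with $t_l$.

\begin{lemma}\label{product}
Let $w=v^{-1}-\beta v$ and $z=v/w$. For a Young diagram $\mu$ with
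$N+1$ parts and $\mu_1\le M-1$,
\begin{align}
\bra\mu|\mathcal{B}(v)=w^{M-1}z^{\mu_{N+1}}
\prod_{k=1}^N\widehat\ell_{\mu_k,\mu_{k+1}} .
\label{prod}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
First we reduce \eqref{dualwave} to \eqref{wave}. Each
$\mathcal{L}_j$ is invariant under transposition in the auxiliary and
Fock spaces together. Hence
$\mathcal{T}^\tp=\mathcal{L}_0\cdots\mathcal{L}_{M-1}
=\rho\mathcal{T}\rho$, where $\rho$ reflects the lattice. The upper
right entry reads $\mathcal{C}^\tp=\rho\mathcal{B}\rho$, and therefore
$\bra\Psi_N|\lambda\ket=\bra\lambda|\rho|\Psi_N\ket
=\bra\lambda^\vee|\Psi_N\ket$.

We prove \eqref{wave} by induction on $N$, the case $N=0$ being
trivial. Let $\mu$ have $N+1$ parts, and apply \eqref{prod} with
$v=v_{N+1}$ to $|\Psi_N\ket$. The $k$th linear form involves only the
$t_l$ with $\mu_k\ge l\ge\mu_{k+1}$. So if we choose a term
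$t_{\lambda_k}$ from the $k$th form for each $k$, the sequence
$\lambda$ is already weakly decreasing. By the induction hypothesis,
the pairing of $t_{\lambda_1}\cdots t_{\lambda_N}$ with $|\Psi_N\ket$
is $\prod_{j=1}^Nw_j^{M-1}$ times \eqref{GR}, in which $\lambda_k$
enters only through the factor $z_j^{\lambda_k}$ in the $k$th column.
Linearity in each column gives, with $z=z_{N+1}$,
\begin{align*}
\bra\mu|\Psi_{N+1}\ket=\prod_{j=1}^{N+1}w_j^{M-1}\;
\frac{z^{\mu_{N+1}}}{\Delta_N}
\det\nolimits_N\bigl(\ell_{\mu_k,\mu_{k+1}}(z_j)\,
z_j^{N-k}(1+\beta z_j)^{k-1}\bigr).
\end{align*}
By Lemma \ref{addition}, this is \eqref{wave} for $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{product}]
In the notation \eqref{monomial}, the $L$-operator gives
\begin{align*}
\bra0|\mathcal{L}_j(v)=\begin{pmatrix}w&0\\ t_j&v\end{pmatrix},
\qquad
\bra m|\mathcal{L}_j(v)=t_j^{m-1}
\begin{pmatrix}v^{-1}t_j&1\\ t_j^2&vt_j\end{pmatrix}\quad(m\ge1).
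\end{align*}
These two formulae combine into one, valid for all $m\ge0$:
\begin{align}
\bra m|\mathcal{L}_j(v)=w\,P_j^mE_j,\qquad
P_j=\begin{pmatrix}v^{-1}\\ t_j\end{pmatrix}
\begin{pmatrix}0&1\end{pmatrix},\qquad
E_j=\begin{pmatrix}1&0\\ t_j/w&z\end{pmatrix}.
\label{factor}
\end{align}
Indeed, the cases $m=0,1$ are immediate, and $P_j^2=t_jP_j$.
Multiplying over the sites, we obtain
\begin{align*}
\bra\mu|\mathcal{B}(v)=w^M\begin{pmatrix}1&0\end{pmatrix}
(E_{M-1}\cdots E_{\mu_1+1})\,P_{\mu_1}\,
(E_{\mu_1}\cdots E_{\mu_2+1})\,P_{\mu_2}\cdots
P_{\mu_{N+1}}\,(E_{\mu_{N+1}}\cdots E_0)
\begin{pmatrix}0\\1\end{pmatrix},
\end{align*}
where a string of $E$'s may be empty. Each $P$ is a column times a
row, so the expression splits into $N+2$ scalar factors. Since the
$E$'s are lower triangular, the first factor is $v^{-1}$ and the last
is $z^{\mu_{N+1}+1}$. For the others, the identity
$(vw)^{-1}=1+\beta z$ gives, for any $\gamma$,
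\begin{align}
E_l\begin{pmatrix}v^{-1}\\ \gamma\end{pmatrix}
=\begin{pmatrix}v^{-1}\\ z\gamma+(1+\beta z)t_l\end{pmatrix},
\quad\text{whence}\quad
\begin{pmatrix}0&1\end{pmatrix}E_a\cdots E_{b+1}
\begin{pmatrix}v^{-1}\\ t_b\end{pmatrix}=\widehat\ell_{a,b}.
\label{step}
\end{align}
As $w^Mv^{-1}z=w^{M-1}$, we arrive at \eqref{prod}.
\end{proof}

This completes the proof of the main theorem.

\begin{example}
For $\mu=(1,0)$, Lemma \ref{product} reads
$\bra\mu|\mathcal{B}(v_2)=w_2^{M-1}\{z_2t_0+(1+\beta z_2)t_1\}$.
Pairing with $|\Psi_1\ket$ replaces $t_l$ by $w_1^{M-1}z_1^l$, and we
recover $G_{(1,0)}=z_1+z_2+\beta z_1z_2$. Coinciding particles need no
separate treatment, because $\widehat\ell_{a,a}=t_a$. For instance,
\begin{align*}
\bra(2,2,0)|\mathcal{B}(v)
=w^{M-1}\,t_2\,\{z^2t_0+(1+\beta z)(zt_1+t_2)\}.
\end{align*}
\end{example}

\section{Five-vertex model}

The matrices $P$ and $E$ also account for the fermionic side of the
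correspondence. Let $\beta\ne0$, and consider sites $x=1,\dots,M$,
each with basis $|0\ket,|1\ket$. The $L$-operator of \cite{MS1,MS2} is
\begin{align*}
L_x(u)=\begin{pmatrix}
u\,|0\ket\bra0|&|1\ket\bra0|\\
|0\ket\bra1|&uz\,|0\ket\bra0|-\beta^{-1}u\,|1\ket\bra1|
\end{pmatrix},\qquad z=-\beta^{-1}-u^{-2},
\end{align*}
with entries acting at the site $x$. Let $B(u)$ and $C(u)$ be the
upper right and lower left entries of $L_M(u)\cdots L_1(u)$, and
define $|\psi_N\ket$ and $\bra\psi_N|$ from them as in \eqref{states}.
In this section $|\lambda\ket$ has particles at the sites
$\lambda_k+N+1-k$, where $N\le M$ and $\lambda_1\le M-N$. Reflection
of the lattice now gives $\lambda_k^\vee=M-N-\lambda_{N+1-k}$.

\begin{theorem}[\cite{MS1}]
With $z_j=-\beta^{-1}-u_j^{-2}$,
\begin{align*}
\bra\lambda|\psi_N\ket=\bra\psi_N|\lambda^\vee\ket
=(-\beta^{-1})^{N(N-1)/2}\prod_{j=1}^Nu_j^{M-1}\;
G_\lambda(z_1,\dots,z_N;\beta).
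\end{align*}
\end{theorem}

\begin{proof}
Write $\bra0|=1$ and $\bra1|=t_x$ at the site $x$, and put
$q=-\beta/u$. Then $\bra0|L_x=uE_x$ and $\bra1|L_x=q^{-1}P_x$, where now
\begin{align*}
P_x=\begin{pmatrix}q\\ t_x\end{pmatrix}\begin{pmatrix}0&1\end{pmatrix},
\qquad
E_x=\begin{pmatrix}1&0\\ t_x/u&z\end{pmatrix}.
\end{align*}
Since $q/u=1+\beta z$, \eqref{step} holds with $q$ in place of
$v^{-1}$. Let $\mu$ have $N+1$ parts, and cut $\bra\mu|B(u)$ at its
particles, which are at the sites $\mu_k+N+2-k$. The two outer factors
are $q$ and $z^{\mu_{N+1}}$, so
\begin{align*}
\bra\mu|B(u)=(-\beta^{-1})^Nu^{M-1}z^{\mu_{N+1}}
\prod_{k=1}^N\widehat\ell_{\mu_k+N+1-k,\;\mu_{k+1}+N+1-k}.
\end{align*}
The coefficient of $t_{l+N+1-k}$ in the $k$th form is that of $x^l$ in
$\ell_{\mu_k,\mu_{k+1}}(x)$, and
$\prod_kt_{\lambda_k+N+1-k}=\bra\lambda|$. Thus the induction in the
proof of Theorem \ref{main} applies, with
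$(-\beta^{-1})^Nu_{N+1}^{M-1}$ in place of $w_{N+1}^{M-1}$. The
statement for the dual state follows as before, because $L_x$ is
invariant under transposition.
\end{proof}

\section{Conclusion}

We derived the wavefunctions of the non-Hermitian phase model from two
elementary identities, the factorization \eqref{factor} of the
$L$-operator and the geometric sum \eqref{geometric}. The first turns
a row of the lattice into a product of linear forms. The second
produces the same forms from adjacent columns of the Grothendieck
determinant.

The factorization also shows why bosons and fermions have the same
wavefunctions. In the five-vertex model a particle contributes $P$ and
a hole contributes $E$, while a bosonic site with $m$ particles
contributes $P^mE$. Apart from the labels of the sites and overall
normalizations, the models differ only in how $1+\beta z$ is split
between the off-diagonal entries of $P$ and $E$. By \eqref{step}, the
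linear forms depend only on the product.

\end{document}
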